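\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cinf}{C^\infty}
\newcommand{\ccinf}{C_c^\infty}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{Joint recovery of the sound speed and the source \\ in attenuating media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study thermoacoustic tomography when the sound speed is unknown as well as the source.
In a lossless medium, the linearization of this problem is unstable in every scale of Sobolev spaces.
We show that attenuation can remove the instability.
In the damped wave model, one boundary measurement determines the speed and the source if the attenuation is known, or is tied to the speed by a known law.
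Two measurements determine the speed, the attenuation and both sources.
In each case the recovery is Lipschitz stable from data on a finite time interval.
We assume a convexity condition on the true speed, a pointwise nondegeneracy condition, and, in odd dimensions, that the surrounding medium attenuates.
The main step is to show that the data at positive times determine the data at negative times.
\end{abstract}

\section{Introduction}

In thermoacoustic and photoacoustic tomography, a short electromagnetic pulse creates an initial pressure $f$ inside a body.
The resulting sound wave is recorded on a surrounding surface, and one wishes to compute $f$.
If the sound speed $c$ is known, time reversal does this stably \cite{su1}.
In practice $c$ is known only roughly.
It is a long-standing open problem whether the same measurement determines both $c$ and $f$; see \cite{kianliu} for a recent account.

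If $f$ is known, then $c$ can be recovered under a convexity condition, provided $\Delta f \ne 0$ where $c$ is unknown \cite{su2}.
If both are unknown, the linearized problem is unstable in every scale of Sobolev spaces \cite{su3}.
Uniqueness has been proved for special classes of unknowns.
These include radial speeds \cite{finch}, pairs for which $c^{-2}f$ or $c^{-2}$ is harmonic \cite{liu, knox}, and speeds satisfying a monotonicity condition \cite{kianuhlmann}.
Piecewise constant speeds with inclusions built from balls are treated in \cite{kianliu}, with H\"older stability for a single ball.
There are also results in one dimension \cite{feiz}, and results which assume a constitutive relation between $f$ and $c$ \cite{moradifam}.
All of these concern lossless media.

Tissue is not lossless.
Homan \cite{homan} modeled attenuation by the operator
\[
 \square_{c,a} = \partial_t^2 + a\partial_t - c^2\Delta,
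\]
and observed that a pulse $f(x)\delta'(t)$ produces, for $t > 0$, the solution of
\begin{equation}
 \label{Forward}
 \left\{
 \begin{array}{rcl}
  \square_{c,a} u & = & 0 \text{\ in\ } \R \times \R^n, \\
  u|_{t=0} & = & f, \\
  \partial_t u|_{t=0} & = & -af.
 \end{array}
 \right.
\end{equation}
He solved the damped equation backward from the boundary data, and recovered $f$ for known $c$ and $a$.
Reconstruction in this model was developed further in \cite{palacios, haltmeier}.
We have posed \eqref{Forward} for all real $t$, but only positive times are physical.

Let $\Omega \subset \R^n$, $n \ge 2$, be a bounded convex domain with smooth boundary $\Gamma$, and fix a constant $a_0 \ge 0$.
A \emph{medium} is a pair of smooth functions $c > 0$, $a \ge 0$, such that $c - 1$ and $a - a_0$ have compact support in $\Omega$.
A \emph{source} is a real function $f \in \ccinf(\Omega)$.
The measurement is $\Lambda_{c,a} f = u|_{(0,\infty) \times \Gamma}$.
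We use two hypotheses:
\begin{enumerate}
 \item[(H1)] Either $a_0 > 0$, or $n$ is even.
 \item[(H2)] Some $\psi \in \cinf(\overline\Omega)$ has positive definite Hessian in the metric $c^{-2}\, dx^2$.
\end{enumerate}
The second is a form of the convexity condition of \cite{su2}, and we impose it only on the true speed.
It holds with $\psi = |x|^2$ if $|x||\nabla c| < c$.

We solve the joint recovery problem for this model, with Lipschitz stability.
Suppose the medium is unknown in a compact set $K \subset \Omega$.
If $a$ is known, one measurement determines $c$ and $f$, provided $2\nabla a \cdot \nabla f + f\Delta a \ne 0$ on $K$.
If $a/c^2$ is known and positive, it is enough that $f \ne 0$ on $K$.
If nothing is known about $a$, the measurements from two unknown sources determine $c$, $a$, $f_1$ and $f_2$, provided $\nabla a \cdot (f_2 \nabla f_1 - f_1 \nabla f_2) \ne 0$ on $K$.
To our knowledge, these are the first results giving uniqueness and stability for a general smooth speed together with an unrelated unknown source.
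We do not resolve the lossless problem, nor the case of odd $n$ with $a_0 = 0$.

The proof rests on the two features of the model exploited in \cite{homan}: the form of the Cauchy data in \eqref{Forward}, and the possibility of solving backward in time.
The first makes the coefficients readable from the time derivatives of $u$ at $t = 0$.
This suggests the method of Bukhgeim and Klibanov \cite{bk}, which has been applied to damping coefficients when the initial state is known \cite{triggiani}.
Since our initial state is unknown, the method needs data on both sides of $t = 0$.
The usual even extension in time is not available for damped waves, an obstacle already pointed out in \cite[Section 4]{homan}.
We obtain the missing data by continuing the Laplace transform of the measurement around a branch point.
Branch points play a related role in inverse problems for time-fractional equations; see for instance \cite{ksxy}.

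In the second section, we derive the identities at $t = 0$ and recover the data at negative times.
In the third section, we prove uniqueness and stability with complete data.
In the fourth section, we show that an arbitrarily small part of an analytic boundary suffices for uniqueness.
The last section contains the proof of a Carleman estimate used along the way.

\section{Backward data}

We say that $w$ has \emph{finite energy} if $w \in C(\R; H^1(\R^n)) \cap C^1(\R; L^2(\R^n))$.
By the standard energy estimate, the Cauchy problem for $\square_{c,a}$ is well-posed in both directions of time.
Every Sobolev norm of the solution of \eqref{Forward} grows at most exponentially in $|t|$.

We will need the following estimate, whose proof is postponed to the last section.

\begin{prop}
\label{Carleman}
Assume (H2), and let $x_0 \in \Omega$ satisfy $d\psi(x_0) \ne 0$.
Then there are positive constants $\beta$, $\gamma$, $C$, $\tau_0$ and a bounded neighborhood $U \subset \R \times \Omega$ of $(0, x_0)$ with the following property.
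Let
\[
 \varphi(t, x) = \exp\left\{ \gamma \left( \psi(x) - \psi(x_0) - \beta t^2 - \beta |x - x_0|^2 \right) \right\}.
\]
If $v$ has finite energy and compact support in $U$, and $\square_{c,a} v \in L^2$, then for $\tau \ge \tau_0$,
\[
 \int e^{2\tau\varphi(0, x)} \left( |v|^2 + |\nabla_{t,x} v|^2 \right)(0, x)\, dx \le C \iint e^{2\tau\varphi} |\square_{c,a} v|^2\, dx\, dt.
\]
\end{prop}

Fix a medium $(c, a)$, sources $f_1, \dots, f_N$, and a compact set $K \subset \Omega$.
A \emph{competitor} consists of a medium $(\tilde c, \tilde a)$ which equals $(c, a)$ outside $K$, and arbitrary sources $\tilde f_1, \dots, \tilde f_N$.
We consider three cases, each with an associated integer $m$.
\begin{enumerate}
 \item[(I)] $N = 1$, $f_1 \ne 0$ on $K$, and $|c - \tilde c| \le L|a - \tilde a|$ pointwise for some constant $L$. Here $m = 0$.
 \item[(II)] $N = 1$, $2\nabla a \cdot \nabla f_1 + f_1 \Delta a \ne 0$ on $K$, and $\tilde a = a$. Here $m = 2$.
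 \item[(III)] $N = 2$, and $\nabla a \cdot (f_2 \nabla f_1 - f_1 \nabla f_2) \ne 0$ on $K$. Here $m = 2$.
\end{enumerate}
Case (I) includes the recovery of $a$ and $f$ when $c$ is known.
It also includes the operator $c^{-2}\partial_t^2 + \sigma\partial_t - \Delta$ of \cite{haltmeier}, where $a = \sigma c^2$, if $\sigma$ is known and positive on $K$.
In particular, $\sigma$ may be constant.
The conditions in (II) and (III) are open and nonempty.
For example, (II) holds if $f_1 = 1$ near $K$ and $\Delta a > 0$ on $K$, and (III) holds if $f_1 = 1$ and $f_2 = a$ near $K$ and $\nabla a \ne 0$ on $K$.

Let $u_i$ and $\tilde u_i$ be the solutions of \eqref{Forward} for the two sets of unknowns.
Put
\[
 w_i = u_i - \tilde u_i, \qquad q = c^2 - \tilde c^2, \qquad b = a - \tilde a.
\]
Subtracting the equations gives
\begin{equation}
 \label{Difference}
 \square_{c,a} w_i = q\, \Delta \tilde u_i - b\, \partial_t \tilde u_i.
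\end{equation}
For $w = (w_1, \dots, w_N)$, define the function
\[
 D[w](x) = \sum_{i=1}^N \sum_{k=0}^m \left( |\partial_t^k w_i| + |\nabla_{t,x} \partial_t^k w_i| \right)(0, x).
\]
It contains at most one spatial derivative, so each of its terms is controlled by an energy estimate.

\begin{lemma}
\label{Initial-Time}
In each of the cases (I)--(III), we have the pointwise bound
\begin{equation}
 \label{Domination}
 |q| + |b| \le C\, D[w].
\end{equation}
The constant depends on the competitor only through $L$ and a bound for the $C^2$ norms of $\tilde c$, $\tilde a$ and $\tilde f_i$.
\end{lemma}

\begin{proof}
The left side vanishes outside $K$.
From the Cauchy data in \eqref{Forward},
\begin{equation}
 \label{First-Identity}
 b f_i = -\partial_t w_i|_{t=0} - \tilde a\, w_i|_{t=0}.
\end{equation}
This proves the lemma in case (I).

For the other cases, the equation gives, at $t = 0$,
\[
 \partial_t^2 u_i = c^2\Delta f_i + a^2 f_i, \qquad \partial_t^3 u_i = -c^2\Delta(a f_i) - a c^2 \Delta f_i - a^3 f_i.
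\]
Hence the second derivatives of $f_i$ cancel in the combination
\begin{equation}
 \label{Second-Identity}
 Z_i := \left( \partial_t^3 u_i + 2a\, \partial_t^2 u_i + a^2 \partial_t u_i \right)|_{t=0} = -c^2 \left( 2\nabla a \cdot \nabla f_i + f_i \Delta a \right).
\end{equation}
Define $\tilde Z_i$ in the same way from $\tilde u_i$ and $\tilde a$.
Then $|Z_i - \tilde Z_i| \le C(D[w] + |b|)$.

In case (II), $b = 0$.
Write $Bf = 2\nabla a \cdot \nabla f + f\Delta a$.
By \eqref{Second-Identity},
\[
 q\, Bf_1 = -(Z_1 - \tilde Z_1) - \tilde c^2 B(f_1 - \tilde f_1).
\]
Since $B$ has order one and $Bf_1 \ne 0$ on $K$, this gives \eqref{Domination}.

In case (III), the hypothesis implies $f_1^2 + f_2^2 > 0$ near $K$.
Multiply \eqref{First-Identity} by $f_i$, sum over $i$, divide by $f_1^2 + f_2^2$, and differentiate once.
We obtain $|b| + |\nabla b| \le C D[w]$ on $K$.
Next, \eqref{Second-Identity} gives
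\[
 f_2 Z_1 - f_1 Z_2 = -2c^2 \rho, \qquad \rho = \nabla a \cdot (f_2 \nabla f_1 - f_1 \nabla f_2),
\]
in which $\Delta a$ no longer appears.
Subtracting the same identity for the competitor,
\[
 2q\rho = -(f_2 Z_1 - f_1 Z_2) + (\tilde f_2 \tilde Z_1 - \tilde f_1 \tilde Z_2) - 2\tilde c^2 (\rho - \tilde\rho).
\]
The right side is bounded by $C(D[w] + |b| + |\nabla b|)$, and $\rho \ne 0$ on $K$.
\end{proof}

\begin{remark}
The condition in (II) cannot simply be dropped without confronting the lossless problem.
If $a$ is a known constant, the Laplace transform of $u$ is $s(s^2 + as - c^2\Delta)^{-1} f$.
After a change of the variable $s$, the data are then equivalent to lossless data.
\end{remark}

\subsection{Continuation to negative times}

We now show that two waves which agree on $\Gamma$ for $t > 0$ also agree there for $t < 0$.
For use in the stability proof, we allow $q$ and $b$ in \eqref{Difference} to be arbitrary functions.

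\begin{theorem}
\label{Continuation}
Assume (H1).
Let $(c, a)$ and $(\tilde c, \tilde a)$ be media, and let $\tilde u$ solve \eqref{Forward} in the second medium with a source $\tilde f$.
Let $q, b \in L^2(\R^n)$ have compact support in $\Omega$, and let $w$ be a finite energy solution of
\[
 \square_{c,a} w = q\, \Delta\tilde u - b\, \partial_t \tilde u \quad \text{in } \R \times \R^n,
\]
whose Cauchy data at $t = 0$ have compact support in $\Omega$.
If $w = 0$ on $(0, \infty) \times \Gamma$, then $w = 0$ on $\R \times (\R^n \setminus \overline\Omega)$.
\end{theorem}

\begin{proof}
The energy of $w$ grows at most exponentially in both directions of time.
For $s_0$ large, we may therefore define
\[
 \hat w(s) = \int_0^\infty e^{-st} w\, dt \quad (s > s_0), \qquad \hat w(s) = -\int_{-\infty}^0 e^{-st} w\, dt \quad (s < -s_0).
\]
Let $Y(s)$ be the same transform of $\tilde u$.
With these signs, $\partial_t w$ transforms to $s\hat w - w|_{t=0}$ on both half-lines.
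So on both half-lines we have the same equations,
\begin{align}
 (s^2 + \tilde a s - \tilde c^2\Delta) Y &= s\tilde f, \label{Laplace-One} \\
 (s^2 + as - c^2\Delta)\hat w &= (s + a) w|_{t=0} + \partial_t w|_{t=0} + q\, \Delta Y - b\,(sY - \tilde f). \label{Laplace-Two}
\end{align}
We take $s_0$ larger than $\sup a$ and $\sup \tilde a$, so that $s^2 + as$ and $s^2 + \tilde a s$ are positive for $|s| > s_0$.
Then both equations have unique solutions in $H^1(\R^n)$.

Outside $\overline\Omega$ we have $(s^2 + a_0 s - \Delta)\hat w = 0$.
For $s > s_0$, $\hat w(s)$ vanishes on $\Gamma$, and integration by parts shows that it vanishes outside $\overline\Omega$.
By uniqueness for the Laplace transform, it remains to prove the same for $s < -s_0$.

\emph{Step 1}: We continue the solutions of \eqref{Laplace-One} and \eqref{Laplace-Two} meromorphically.
For $\mu \in \R$ and $\kappa = e^\mu$, the operator $G(\mu) = (\kappa^2 - \Delta)^{-1}$ has the kernel
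\[
 (2\pi)^{-n/2} (\kappa / r)^{\nu} K_\nu(\kappa r), \qquad r = |x - y|, \quad \nu = n/2 - 1.
\]
It extends to an entire function of $\mu$, with values in the operators from $L^2(\Omega)$ to $H^2_{\mathrm{loc}}(\R^n)$, and $(e^{2\mu} - \Delta) G(\mu) = I$ for all $\mu$; see \cite[Chapter 1]{melrose}.
Consider the Riemann surface
\[
 X = \{ (s, \mu) \in \C^2 : e^{2\mu} = s^2 + a_0 s \}.
\]
It contains the two half-lines $\ell_\pm = \{ (s, \mu) \in X : \pm s > s_0,\ \mu \in \R \}$.

The function $V(s) = c^{-2}(s^2 + as) - (s^2 + a_0 s)$ is supported in $\Omega$.
Thus $V(s)G(\mu)$ is a holomorphic family of compact operators on $L^2(\Omega)$.
At a point of $\ell_\pm$, the operator $I + VG$ is injective.
Indeed, if $(I + VG)g = 0$, then $v = Gg \in H^2(\R^n)$ solves $(s^2 + as - c^2\Delta)v = 0$, so $v = 0$ and $g = 0$.
By the analytic Fredholm theorem,
\begin{equation}
 \label{Resolvent}
 R(s, \mu) = G(\mu) \left( I + V(s) G(\mu) \right)^{-1} c^{-2}
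\end{equation}
is meromorphic on each component of $X$ which meets $\ell_+ \cup \ell_-$.
It is a right inverse of $s^2 + as - c^2\Delta$, and on $\ell_\pm$ it gives the $H^1$ solution.
Define $\tilde V$ and $\tilde R$ likewise.

Put $Y(s, \mu) = s\tilde R(s, \mu)\tilde f$.
This solves \eqref{Laplace-One}, so by elliptic regularity it is meromorphic with values in $C^2$ of any compact subset of $\Omega$.
With this $Y$, the right side $g(s, \mu)$ of \eqref{Laplace-Two} is meromorphic with values in $L^2(\Omega)$.
Then $W = Rg$ is meromorphic, and equals $\hat w$ on both $\ell_+$ and $\ell_-$.
By the identity theorem, $W$ vanishes outside $\overline\Omega$ on the whole component of $X$ containing $\ell_+$.

\emph{Step 2}: Suppose $a_0 > 0$.
The projection $(s, \mu) \mapsto s$ makes $X$ a covering of $\C \setminus \{0, -a_0\}$, and the points of a fiber differ by multiples of $i\pi$ in $\mu$.
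Since $s = 0$ is a simple zero of $s^2 + a_0 s$, a small loop around it adds $i\pi$ to $\mu$.
Hence $X$ is connected.
So $W$ vanishes outside $\overline\Omega$ on $\ell_-$, which proves the theorem in this case.

\emph{Step 3}: Suppose $a_0 = 0$ and $n$ is even.
Now $\ell_+$ lies in the component $\{e^\mu = s\}$, which misses $\ell_-$.
Fix $s < -s_0$.
The point $(s, \log|s| + i\pi z)$ belongs to this component when $z$ is an odd integer, and we need the value $z = 0$.

Since $\nu$ is an integer, the continuation formula for $K_\nu$ \cite[10.34.5]{dlmf} gives
\[
 G(\log|s| + i\pi z) = G_0 + zJ, \qquad z \in \mathbb{Z}.
\]
Here $G_0 = G(\log|s|)$, and the kernel of $J$ is a constant multiple of $r^{-\nu} I_\nu(|s| r)$.
This kernel is smooth, and $(s^2 - \Delta)J = 0$.
For $z \in \C$, define $Y(z)$ and $W(z)$ as in Step 1, with $G$ replaced by $G_0 + zJ$.
We have
\[
 I + V(G_0 + zJ) = (I + VG_0)(I + zA), \qquad A = (I + VG_0)^{-1} VJ.
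\]
The singular values $\sigma_j$ of $A$ decay faster than any power of $j$.
The determinant $d(z) = \det(I + zA)$ and the operator $d(z)(I + zA)^{-1}$ are entire, and both are bounded by $\prod_j (1 + |z|\sigma_j)$; see \cite[Chapters IV and V]{gk}.
So both have order zero.
Let $\tilde d(z)$ be the corresponding determinant for the second medium.
Since $Y(z)$ solves \eqref{Laplace-One}, whose coefficients do not depend on $z$, the function $\tilde d(z) Y(z)$ is entire of order zero with values in $C^2$ of any compact subset of $\Omega$.

It follows that for $\theta \in \ccinf(\R^n \setminus \overline\Omega)$, the function
\[
 E(z) = d(z)\, \tilde d(z) \int W(z)\, \theta\, dx
\]
is entire of order zero.
By Step 1, it vanishes at each odd integer where $d\tilde d \ne 0$.
A nonzero entire function of order zero has $o(r)$ zeros in $|z| < r$.
Applying this first to $d\tilde d$, which equals one at the origin, and then to $E$, we find that $E = 0$.
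Thus $\hat w(s) = W(0)$ vanishes outside $\overline\Omega$.
\end{proof}

\section{Complete data}

In this section we assume (H1) and (H2), and the data are given on all of $\Gamma$.
Uniqueness and stability both follow from one statement about the linear equation \eqref{Difference}.

\subsection{Uniqueness}

We use the following consequence of Tataru's theorem \cite{tataru}, which applies because the coefficients do not depend on $t$.
Let $O \subset \R^n$ be open and connected, and let $v \in H^1_{\mathrm{loc}}(\R \times O)$ solve $\square_{c,a} v = 0$.
If $v$ vanishes on $\R \times O'$ for a nonempty open set $O' \subset O$, then $v = 0$.

\begin{prop}
\label{Linear-Uniqueness}
Let $\tilde u_1, \dots, \tilde u_N$ solve \eqref{Forward} in some medium $(\tilde c, \tilde a)$, and let $q, b \in L^2(\R^n)$ have compact support in $\Omega$.
Suppose that $w_1, \dots, w_N$ solve \eqref{Difference}, with Cauchy data compactly supported in $\Omega$, and that $\partial_t^k w_i$ has finite energy for $k \le m$.
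If \eqref{Domination} holds almost everywhere and $w = 0$ on $(0, \infty) \times \Gamma$, then $q = b = 0$ and $w = 0$.
\end{prop}

\begin{proof}
Let $h = |q| + |b|$, and let $O$ be the unbounded component of $\R^n \setminus \supp h$.
By Theorem \ref{Continuation}, $w$ vanishes on $\R \times (\R^n \setminus \overline\Omega)$.
By Tataru's theorem, it vanishes on $\R \times O$.
It is therefore enough to show that $h = 0$.

Suppose not, and let $x_0$ maximize $\psi$ on $\supp h$.
A critical point of $\psi$ is a strict local minimum, and the support of an $L^2$ function has no isolated points.
Hence $d\psi(x_0) \ne 0$.
Since $\psi$ has no local maximum in $\Omega$, every component of $\{ x \in \Omega : \psi(x) > \psi(x_0) \}$ has points arbitrarily close to $\Gamma$.
Such a component is disjoint from $\supp h$, so it lies in $O$.
Thus
\begin{equation}
 \label{Support}
 w(t, x) = 0 \quad \text{if } t \in \R,\ x \in \Omega, \text{ and } \psi(x) > \psi(x_0).
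\end{equation}

We now use the argument of Bukhgeim and Klibanov, in the form given in \cite{iy}, at a convex point of the support as in \cite{su2}.
Take $U$ and $\varphi$ from Proposition \ref{Carleman}.
Let $\chi(t, x) = \chi_1(t)\chi_2(x)$ be a cut-off function supported in $U$ and equal to one near $(0, x_0)$, with $\chi_1 = 1$ near $0$.
By \eqref{Support}, there is $\epsilon > 0$ such that $\varphi \le 1 - \epsilon$ on $\supp w \cap \supp d\chi$.

For $k \le m$, the function $v = \chi\, \partial_t^k w_i$ satisfies
\[
 \square_{c,a} v = \chi \left( q\, \Delta\partial_t^k \tilde u_i - b\, \partial_t^{k+1} \tilde u_i \right) + [\square_{c,a}, \chi]\, \partial_t^k w_i.
\]
The first term is bounded by $C|\chi| h$.
The second is in $L^2$ and is supported where $\varphi \le 1 - \epsilon$.
Apply Proposition \ref{Carleman}, sum over $i$ and $k$, and use \eqref{Domination} on the left.
The terms at $t = 0$ containing $\nabla\chi_2$ are also supported where $\varphi \le 1 - \epsilon$.
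We obtain
\[
 \int e^{2\tau\varphi(0, x)} \chi_2^2 h^2\, dx \le C \iint e^{2\tau\varphi(t, x)} \chi_1^2 \chi_2^2 h^2\, dx\, dt + Ce^{2\tau(1 - \epsilon)}.
\]
On $U$ we have $\varphi(t, x) \le \varphi(0, x) - t^2/C$.
So the double integral is at most $C\tau^{-1/2}$ times the left side, and can be absorbed for large $\tau$.
Letting $\tau \to \infty$, we find that $\chi_2 h = 0$ wherever $\varphi(0, x) > 1 - \epsilon$.
Since $\varphi(0, x_0) = 1$, the function $h$ vanishes near $x_0$, which is a contradiction.
\end{proof}

\begin{theorem}
\label{Uniqueness}
Assume (H1), (H2), and one of (I)--(III).
If $\Lambda_{c,a} f_i = \Lambda_{\tilde c, \tilde a} \tilde f_i$ for $1 \le i \le N$, then $\tilde c = c$, $\tilde a = a$, and $\tilde f_i = f_i$.
\end{theorem}

\begin{proof}
By Lemma \ref{Initial-Time}, the differences $w_i = u_i - \tilde u_i$ satisfy the hypotheses of Proposition \ref{Linear-Uniqueness}.
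Hence $q = b = 0$, and $f_i - \tilde f_i = w_i|_{t=0} = 0$.
\end{proof}

\subsection{Stability}

The continuation in Theorem \ref{Continuation} gives no estimate, and none is needed.
Time reversal controls the unknowns modulo a compact error using only a finite interval of positive times.
Uniqueness then removes that error, as in the proof of \cite[Theorem 3]{homan}.

Along a unit speed geodesic of $c^{-2}\, dx^2$ in $\overline\Omega$, the function $\psi$ has bounded first derivative, and its second derivative has a positive lower bound.
So the lengths of such geodesics are bounded by some $T_0 < \infty$.
Since $\Omega$ is convex, a geodesic which leaves $\overline\Omega$ does not return.
Fix $T_1 > T_0$ and a compact set $K_0 \subset \Omega$ containing the supports of the $f_i$.

\begin{lemma}
\label{Compactness}
Let $y_j$ be smooth finite energy solutions of $\square_{c,a} y_j = F_j$, whose Cauchy data at $t = 0$ are supported in $K_0$ and bounded in $H^1 \times L^2$.
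Suppose that $F_j$ is bounded in $C^1([0, T_1]; L^2(\R^n))$, and that $y_j \to 0$ in $H^1((0, T_1) \times \Gamma)$.
Then a subsequence of the Cauchy data converges in $H^1 \times L^2$.
\end{lemma}

\begin{proof}
Let $v_j$ solve $\square_{c,a} v_j = F_j$ with zero Cauchy data.
Then $\partial_t v_j$ solves the equation with right side $\partial_t F_j$ and Cauchy data $(0, F_j|_{t=0})$.
By the energy estimate, $v_j$ and $\partial_t v_j$ are bounded in $H^1((0, T_1) \times \R^n)$.
The equation then bounds $\Delta v_j$ in $L^2$, so $v_j$ is bounded in $H^2((0, T_1) \times \R^n)$.
Its trace is bounded in $H^{3/2}((0, T_1) \times \Gamma)$.
After passing to a subsequence, the traces of $z_j = y_j - v_j$ converge in $H^1((0, T_1) \times \Gamma)$.

The functions $z_j$ solve the homogeneous equation, with the same Cauchy data as $y_j$.
Any such solution $z$ is also the solution of the mixed problem in $(0, T_1) \times \Omega$, solved backward from its own boundary values and its own Cauchy data at $t = T_1$.
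The a priori estimate for this problem gives
\[
 \| (z, \partial_t z)|_{t=0} \|_{H^1 \times L^2} \le C \| z \|_{H^1((0, T_1) \times \Gamma)} + C \| (z, \partial_t z)|_{t = T_1} \|_{H^1(\Omega) \times L^2(\Omega)}.
\]
This is the estimate of \cite{llt}, with the term $a\partial_t z$ handled by Gronwall's inequality as in \cite[Proposition 1]{homan}.

By propagation of singularities, a finite energy solution of the homogeneous equation with Cauchy data supported in $K_0$ is smooth near $\{T_1\} \times \overline\Omega$.
By the closed graph theorem, the last norm above is therefore the norm of a compact operator applied to the Cauchy data at $t = 0$.
Passing to a further subsequence and applying the estimate to $z_j - z_l$ proves the lemma.
\end{proof}

\begin{theorem}
\label{Stability}
Assume (H1) and (H2).
Let $\mathcal{A}$ be a set of competitors, all in the same case (I), (II) or (III), and with the same $L$ in case (I).
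Suppose that $\mathcal{A}$ is bounded in $\cinf(\overline\Omega)$, that the speeds $\tilde c$ have a positive lower bound, and that the sources $\tilde f_i$ are supported in $K_0$.
Then there exist $T < \infty$ and $C > 0$ such that, for every competitor in $\mathcal{A}$,
\begin{multline*}
 \| c - \tilde c \|_{L^2} + \| a - \tilde a \|_{L^2} + \sum_{i=1}^N \| f_i - \tilde f_i \|_{H^1} \\
 \le C \sum_{i=1}^N \sum_{k=0}^m \left\| \partial_t^k \left( \Lambda_{c,a} f_i - \Lambda_{\tilde c, \tilde a} \tilde f_i \right) \right\|_{H^1((0, T) \times \Gamma)}.
\end{multline*}
\end{theorem}

\begin{proof}
By Lemma \ref{Initial-Time}, the left side is at most $C\delta$, where $\delta = \| D[u - \tilde u] \|_{L^2}$.
We show that $\delta$ is bounded by the right side for some $T$ and $C$.

If not, there are competitors $(c^j, a^j, f^j)$ in $\mathcal{A}$, with waves $u^j = (u^j_1, \dots, u^j_N)$, such that $\delta_j > 0$ and the normalized differences $w^j = (u - u^j)/\delta_j$ satisfy
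\begin{equation}
 \label{Small-Data}
 \| D[w^j] \|_{L^2} = 1, \qquad \sum_{i, k} \| \partial_t^k w^j_i \|_{H^1((0, j) \times \Gamma)} \le 1/j.
\end{equation}
Put $q^j = (c^2 - (c^j)^2)/\delta_j$ and $b^j = (a - a^j)/\delta_j$.
These functions are supported in $K$ and satisfy
\begin{equation}
 \label{Uniform-Domination}
 |q^j| + |b^j| \le C\, D[w^j],
\end{equation}
with $C$ independent of $j$.
After passing to a subsequence, $q^j \to q$ and $b^j \to b$ weakly in $L^2$.
We may also assume that $(c^j, a^j, f^j)$ converges in $\cinf$ to a medium $(\tilde c, \tilde a)$ and sources $\tilde f_i$.
Then $u^j$ converges to the corresponding waves $\tilde u$, in $\cinf$ on bounded time intervals.

For $k \le m$, we have
\[
 \square_{c,a}\, \partial_t^k w^j_i = q^j \Delta\partial_t^k u^j_i - b^j \partial_t^{k+1} u^j_i.
\]
The right side is bounded in $C^1([0, T_1]; L^2)$.
The Cauchy data of $\partial_t^k w^j_i$ are obtained from $f_i$ and $f^j_i$ by differential operators, so they are supported in $K_0$.
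They are bounded in $H^1 \times L^2$ by \eqref{Small-Data}.
By Lemma \ref{Compactness}, we may assume that they all converge strongly.

By the energy estimate, $\partial_t^k w^j \to \partial_t^k w$ weakly in $H^1$ on bounded time intervals, where $w$ solves \eqref{Difference}.
Each $\partial_t^k w_i$, $k \le m$, is the finite energy solution with the limiting right side and the limiting Cauchy data.
Hence $D[w^j] \to D[w]$ in $L^2$, and $\| D[w] \|_{L^2} = 1$.
Integrating \eqref{Uniform-Domination} over an arbitrary measurable subset of $K$ and using weak lower semicontinuity, we see that \eqref{Domination} holds almost everywhere.
Finally, \eqref{Small-Data} shows that $w = 0$ on $(0, \infty) \times \Gamma$.
Proposition \ref{Linear-Uniqueness} now gives $w = 0$, which contradicts $\| D[w] \|_{L^2} = 1$.
\end{proof}

\begin{remark}
The competitors need not be close to the true unknowns, and their speeds need not satisfy (H2).
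Since the proof is by contradiction, it does not give explicit values of $T$ and $C$.
\end{remark}

\section{Partial data}

Detectors often cover only a part of the boundary.
If they lie on a sphere, or on another analytic surface, this does not affect uniqueness.

\begin{theorem}
\label{Partial}
Assume (H1), (H2), and one of (I)--(III).
Suppose that $\Gamma$ is real analytic, and let $\Gamma' \subset \Gamma$ be nonempty and relatively open.
If $\Lambda_{c,a} f_i = \Lambda_{\tilde c, \tilde a} \tilde f_i$ on $(0, \infty) \times \Gamma'$ for $1 \le i \le N$, then $\tilde c = c$, $\tilde a = a$, and $\tilde f_i = f_i$.
\end{theorem}

\begin{proof}
Near $\Gamma$, both media equal $(1, a_0)$ and all sources vanish.
So for large $s > 0$, the Laplace transform of $u_i - \tilde u_i$ solves $(s^2 + a_0 s - \Delta)\hat w = 0$ near $\Gamma$, and is real analytic there.
It vanishes on $\Gamma'$, and hence on the connected surface $\Gamma$.
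The complete data therefore agree, and Theorem \ref{Uniqueness} applies.
\end{proof}

\section{Carleman estimate}

It remains to prove Proposition \ref{Carleman}.
We combine H\"ormander's Carleman estimate with a weighted energy identity, as in \cite{iy}.

\begin{proof}
We may assume that $v$ is real.
The proof has three steps.

\emph{Step 1}: Let $p = c^2|\xi|^2 - \omega^2$, where $\omega$ is dual to $t$, and let
\[
 \varphi_0 = \psi(x) - \psi(x_0) - \beta t^2 - \beta|x - x_0|^2.
\]
At $(0, x_0)$ we have $p(d\varphi_0) = c^2|\nabla\psi|^2 > 0$.
For a real symbol of order two and a noncharacteristic surface, strong pseudoconvexity reduces to the condition that $H_p^2\varphi_0 > 0$ at the nonzero real covectors where $p = H_p\varphi_0 = 0$.
At any null covector over $(0, x_0)$, writing $\eta = c^2\xi$, we have
\[
 H_p^2\varphi_0 = 4\left( \mathrm{Hess}\,\psi(\eta, \eta) - 2\beta\omega^2 - 2\beta|\eta|^2 \right), \qquad \omega^2 = c^{-2}|\eta|^2,
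\]
where the Hessian is taken in the metric $c^{-2}\, dx^2$.
By (H2), this is positive if $\beta$ is small.

By \cite[Theorem 28.2.3 and Proposition 28.3.3]{hormander}, for large $\gamma$ the weight $\varphi = e^{\gamma\varphi_0}$ satisfies
\begin{equation}
 \label{Hormander}
 \iint e^{2\tau\varphi} \left( \tau|\nabla_{t,x} v|^2 + \tau^3 v^2 \right) dx\, dt \le C \iint e^{2\tau\varphi} |\square_{c,a} v|^2\, dx\, dt,
\end{equation}
for $v \in \ccinf(U)$ and large $\tau$, where $U$ is a small neighborhood of $(0, x_0)$.
The term $a\partial_t v$ has been absorbed into the left side.

\emph{Step 2}: For such $v$, let $\mathcal{E} = c^{-2}(\partial_t v)^2 + |\nabla v|^2 + v^2$.
Then
\[
 \partial_t \mathcal{E} = 2\nabla \cdot (\partial_t v\, \nabla v) + 2c^{-2}\, \partial_t v \left( \square_{c,a} v - a\, \partial_t v \right) + 2v\, \partial_t v.
\]
Multiply by $e^{2\tau\varphi}$ and integrate by parts over $\{t < 0\}$.
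Each derivative that falls on the weight contributes a factor of order $\tau$, so
\[
 \int e^{2\tau\varphi(0, x)} \mathcal{E}(0, x)\, dx \le C \iint e^{2\tau\varphi} \left( \tau\mathcal{E} + |\square_{c,a} v|^2 \right) dx\, dt.
\]
Together with \eqref{Hormander}, this proves the proposition for smooth $v$.

\emph{Step 3}: In general, mollify $v$ in $(t, x)$.
Since $v$ has finite energy, the Cauchy data of the mollified functions converge to those of $v$ in $H^1 \times L^2$.
Since $v \in H^1$ and $\square_{c,a} v \in L^2$, Friedrichs' lemma shows that their images under $\square_{c,a}$ converge to $\square_{c,a} v$ in $L^2$.
For each fixed $\tau$, the estimate passes to the limit.
\end{proof}

\end{document}
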